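\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\epsilon}
\newcommand{\ve}{\varepsilon_0}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\title[Strichartz estimates with trapping and conjugate points]{Lossless Strichartz estimates for fractional Schr\"odinger equations with trapping and conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Euclidean global in time Strichartz estimates, with time exponent $p>2$, for $e^{-it\Lambda_g^\sigma}$, $\sigma\in(0,\infty)\setminus\{1\}$, on long range asymptotically Euclidean manifolds $(\R^d,g)$, $d\ge2$, that may have trapped geodesics. We assume the resolvent bound with logarithmic loss and exponential growth of the linearized flow in one direction. No condition on the curvature, the conjugate points or the topological pressure is imposed. We also show that the restriction $p>2$ cannot be dropped: for each $d\ge3$ the endpoint estimate fails for a metric whose trapped set is hyperbolic and has negative pressure.
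\end{abstract}
\maketitle

\section{Introduction}

Let $g$ be a smooth Riemannian metric on $\R^d$, $d\ge2$, and put $P=-\Delta_g$, $\Lambda_g=\sqrt P$. This paper concerns the equation
\begin{equation}\label{eq}
i\partial_tu-\Lambda_g^\sigma u=0,\qquad u|_{t=0}=u_0,\qquad \sigma\in(0,\infty)\setminus\{1\}.
\end{equation}
Call $(p,q)\in[2,\infty]\times[2,\infty)$ \emph{admissible} if $2/p+d/q\le d/2$, and \emph{sharp} if equality holds. For the flat metric and admissible $(p,q)$ one has
\begin{equation}\label{str}
\|u\|_{L^p(\R,L^q)}\lesssim\|\Lambda_g^{\gamma_{p,q}}u_0\|_{L^2},\qquad \gamma_{p,q}=\frac d2-\frac dq-\frac\sigma p.
\end{equation}

For non-trapping metrics and $\sigma=2$, global estimates were developed in \cite{BT,Ta,MMT,HZ,BM}; the paper \cite{MMT} includes $d=2$. Dinh \cite{D} proved \eqref{str} for all $\sigma\neq1$ on non-trapping long range perturbations of $\R^d$, $d\ge3$. He raised the questions of dimension two and of hyperbolic trapping.

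The lossless results for hyperbolic trapping of geodesics that we know of concern $\sigma=2$ and require negative curvature around the trapped set. Burq, Guillarmou and Hassell \cite{BGH} obtained local in time estimates with $p>2$, assuming also that the topological pressure $\mathcal P(1/2)$ is negative. Bouclet and Mizutani \cite{BM} made these global, again for $p>2$. The pressure condition was removed on asymptotically hyperbolic surfaces by Huang, Sogge, Tao and Zhang \cite{HSTZ} and, locally in time, on asymptotically conic surfaces by Zhang \cite{Zh}. These works allow more general topology and ends than we do. Their curvature assumption excludes conjugate points, and this is what gives kernel bounds for logarithmically long times.

Our aim is to dispense with the curvature assumption, in every dimension and for every $\sigma\ne1$. We always suppose that for some $\rho\in(0,1]$,
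\begin{equation}\label{long}
|\partial^\alpha(g^{jk}(x)-\delta_{jk})|\le C_\alpha\scal x^{-\rho-|\alpha|}.
\end{equation}
Let $\varphi_t$ be the geodesic flow on the unit cosphere bundle. We use two hypotheses.
\begin{itemize}
\item[(E)] For each compact $\mathcal K\subset\R^d$ there is $c>0$ such that $\|d\varphi_t(z)\|\ge ce^{c|t|}$ whenever $z$ and $\varphi_t(z)$ both lie over $\mathcal K$.
\item[(R)] For each $\chi\in C_0^\infty(\R^d)$ and $\lambda\ge2$, $\|\chi(P-\lambda\pm i0)^{-1}\chi\|_{L^2\to L^2}\lesssim_\chi\lambda^{-1/2}\log\lambda$.
\end{itemize}
Both hold for non-trapping metrics. Condition (E) holds if the trapped set is hyperbolic or normally hyperbolic. Indeed, an expanded invariant cone field then exists near the trapped set, and an orbit segment as in (E) stays in that neighborhood except for a bounded time at each end. Under suitable assumptions at infinity, (R) is known for hyperbolic trapping with $\mathcal P(1/2)<0$ \cite{NZ1,Da}, for normally hyperbolic trapping \cite{NZ2}, and in two dimensional settings without a pressure condition \cite{Va,Tao}.

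The first result needs only (E).

\begin{theorem}\label{thm:log}
Assume \eqref{long} and {\rm(E)}. Let $\chi\in C_0^\infty(\R^d)$, $f\in C_0^\infty((0,\infty))$, and let $(p,q)$ be sharp with $p>2$. Then for small $h>0$,
\[
\|\chi e^{-it\Lambda_g^\sigma}f(h\Lambda_g)u_0\|_{L^p([0,h^{\sigma-1}\log(1/h)],L^q)}\lesssim h^{-\gamma_{p,q}}\|u_0\|_{L^2}.
\]
\end{theorem}

The idea of combining such an estimate with (R) is due to \cite{BGH}. It leads to our main result.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $\sigma\in(0,\infty)\setminus\{1\}$. Assume \eqref{long}, {\rm(E)} and {\rm(R)}. Then \eqref{str} holds for every admissible pair with $p>2$. When $d=2$ these are all the admissible pairs.
\end{theorem}

With conjugate points the dispersive estimate fails. We prove instead that two short time intervals at semiclassical distance $n$ interact with strength $O(e^{-cn})$. A refined Strichartz inequality reduces this to concentrated solutions, so that we never sum over all geodesics. Concentration for a very short time is then destroyed by dispersion \emph{along} the geodesic, which is where $\sigma\ne1$ is essential. Concentration for a longer time is destroyed by (E). A related use of phase space localization in place of the pressure condition occurs in \cite{HSTZ}. For earlier refined Strichartz inequalities see \cite{BV,JKV,J}. Ours must handle a characteristic surface that is not convex when $\sigma<1$.

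For $d\ge3$ the endpoint $(2,2^\star)$, $2^\star=2d/(d-2)$, holds in the non-trapping case \cite{D}. It does not follow from (E) and (R).

\begin{theorem}\label{thm:end}
For every $d\ge2$ there is a metric on $\R^d$, Euclidean outside a compact set, whose trapped set is nonempty, hyperbolic, has conjugate points and satisfies $\mathcal P(1/2)<0$. In particular {\rm(E)} and {\rm(R)} hold. If $d\ge3$ and $1/\sigma$ is not an integer (for instance if $\sigma>1$), then \eqref{str} fails for this metric at $(p,q)=(2,2^\star)$.
\end{theorem}

Inhomogeneous estimates follow as usual.

\begin{coro}
Under the hypotheses of Theorem \ref{thm:main}, let $(p,q)$ and $(a,b)$ be admissible, with $p,a>2$ and $\gamma_{p,q}+\gamma_{a,b}=0$. Then
\[
\Big\|\int_0^te^{-i(t-s)\Lambda_g^\sigma}F(s)\,ds\Big\|_{L^p(\R,L^q)}\lesssim\|F\|_{L^{a'}(\R,L^{b'})}.
\]
\end{coro}

To see this, compose \eqref{str} with its dual and apply the Christ--Kiselev lemma.

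We do not settle the pairs $(2,q)$ with $q>2^\star$, nor the endpoint when $1/\sigma$ is an integer. We also do not know whether (E) can be omitted from Theorem \ref{thm:main}.

Section 2 collects propagation estimates. Section 3 reduces Theorems \ref{thm:log} and \ref{thm:main} to Proposition \ref{prop:block}, which is proved in Sections 4 and 5. Section 6 proves Theorem \ref{thm:end}.

\smallskip
\noindent\textbf{Notation.} We write $\|\cdot\|_q$ for the norm of $L^q(\R^d)$ and $\E_s$ for the average over a time interval. The positive constants $C,c,\delta$ may change from line to line, and $h$ is always small.

\section{Parametrices and propagation estimates}

Conjugating by $(\det g)^{1/4}$, we let $P$ act on $L^2(dx)$. Fix $f\in C_0^\infty((0,\infty),[0,1])$, a compact interval $I\subset(0,\infty)$ containing $\supp f$ in its interior, and a real $\psi\in C_0^\infty((0,\infty))$ equal to $\lambda^\sigma$ near $I$. Put
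\[
H=\psi(h\Lambda_g),\qquad U(t)=e^{-itH/h},\qquad V(t)=U(t)f(h\Lambda_g).
\]
The Weyl symbol of $H$ is $\mathsf p+O(h^2)$, where $\mathsf p=\psi(|\xi|_g)$. Let $\Phi_t=(X_t,\Xi_t)$ be the Hamiltonian flow of $\mathsf p$. Its derivatives of order $k$ are $O(e^{C_k|t|})$.

\subsection{Short times}
Fix $t_0>0$ small. Let $\beta$ be supported in $\supp f$, with $|\beta^{(j)}|\le C_j\varrho^{-j}$ and $\varrho\ge h^{1/2}$. By finite propagation speed and the Hadamard parametrix \cite{So}, for $|t|\le t_0$ the kernel of $U(t)\beta(h\Lambda_g)$ is
\[
h^{-d}\sum_\pm\int e^{i(\pm\lambda d_g-t\lambda^\sigma)/h}\beta(\lambda)a_\pm(\lambda,x,y,h)\,d\lambda+O(h^\infty\scal{x-y}^{-\infty}).
\]
Here $d_g=d_g(x,y)$ is small on the support of $a_\pm$, and $|\partial_\lambda^j\partial_{x,y}^\alpha a_\pm|\lesssim(1+d_g/h)^{-(d-1)/2}d_g^{-|\alpha|}$. Integrating by parts when $d_g\ll|t|$, we get
\begin{equation}\label{window}
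\|U(t)\beta(h\Lambda_g)\|_{L^1\to L^\infty}\lesssim\frac{|\supp\beta|}{h^d}\Big[\Big(1+\frac{|t|}h\Big)^{-\frac{d-1}2}+\Big(1+\frac{\varrho|t|}h\Big)^{-N}\Big]+h^N.
\end{equation}
For $\beta=f^2$ we can use stationary phase in $\lambda$, because $\sigma\ne1$. If $h\le\tau\le t_0$ and $\tau/2\le|t|\le\tau$, the kernel of $V(t)V(0)^*$ is
\begin{equation}\label{kernel}
(h\tau)^{-d/2}e^{iS(t,x,y)/h}a(t,x,y)+O\big(h^{-d}(h/\tau)^N\scal{(x-y)/\tau}^{-N}\big),
\end{equation}
with $a$ supported in $d_g\sim\tau$ and $\partial_tS=-|\nabla_xS|_g^\sigma$. In the variables $(t,x-x_0,y-x_0)/\tau$, the functions $a$ and $S/\tau$ are bounded in $C^\infty$ and $|\det\partial_x\partial_y(S/\tau)|\gtrsim1$. For $|t|\le h$ the whole kernel obeys the error bound with $\tau=h$. Interpolation and \cite{KT} give, for sharp $(p,q)$ and $|t-s|\le t_0$,
\begin{equation}\label{local}
\|V(t)V(s)^*\|_{L^{q'}\to L^q}\lesssim(h(h+|t-s|))^{-2/p},\qquad\|V(t)u\|_{L^p([0,t_0],L^q)}\lesssim h^{-1/p}\|u\|_2.
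\end{equation}

\subsection{Wave packets}
For $z=(y,\xi)$ let $\phi_z(x)=(\pi h\tau)^{-d/4}e^{i\xi\cdot(x-y)/h-|x-y|^2/(2h\tau)}$. With $d\tilde z=(2\pi h)^{-d}dz$ we have $\int|\scal{u,\phi_z}|^2d\tilde z=\|u\|_2^2$. The next lemma is a variant of a result of Combescure and Robert \cite{CR}.

\begin{lem}\label{lem:packet}
Let $h^{1/4}\le\tau\le1$ and $|t|\le c\log(1/h)$ with $c$ small. For every $N$, $V(t)\phi_z$ is the sum of a term $O_{L^2}(h^N)$ and a function bounded by
\[
C_Nh^{-d/4}(\det\Gamma)^{-1/2}\scal{h^{-1/2}\Gamma^{-1}(x-X_t(z))}^{-N},
\]
where $\Gamma>0$ and $\Gamma^2=\tau\,\partial_yX_t(\partial_yX_t)^T+\tau^{-1}\partial_\xi X_t(\partial_\xi X_t)^T$.
\end{lem}

\begin{proof}
Let $M_t=d\Phi_t(z)\operatorname{diag}(\tau^{1/2},\tau^{-1/2})$. Let $W_t$ be the product of a phase, the translation by $\Phi_t(z)$, the unitary dilation by $h^{1/2}$ and the metaplectic operator of $M_t$. The phase is chosen so that $W_tW_0^{-1}$ is the propagator of the second order Taylor polynomial of $\mathsf p$ along the orbit.

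Then $v=W_t^{-1}V(t)\phi_z$ solves $i\partial_tv=R_t^wv$, and $v(0)$ is bounded in the Schwartz class. By Taylor's formula every derivative of $R_t(Z)$ is $O(h^{1/2}\|M_t\|^3\scal Z^3)=O(h^{1/16}\scal Z^3)$. Iterating Duhamel's formula and using unitarity, we write $v$ as a bounded family of Schwartz functions plus $O_{L^2}(h^N)$.

Finally, $M_t$ is the product of a block lower triangular matrix with upper block $\Gamma$ and an orthogonal symplectic matrix. The second factor acts boundedly on the Schwartz class. The first acts by the dilation $\Gamma$ followed by a unimodular multiplier.
\end{proof}

\subsection{Jacobi fields}
The next lemma says that conjugate points are avoided at most pairs of times.

\begin{lem}\label{lem:jacobi}
Let $z=(y,\xi)$ with $|\xi|_g\in I$. Let $J,J'$ be intervals of lengths $\tau,\tau'\le1$ at distance $n\ge1$. Let $A=\partial_yX_{t-s}$, $B=\partial_\xi X_{t-s}$ and $d\Phi_{t-s}$ be evaluated at $\Phi_s(z)$. For small $\ep>0$ and all $(s,t)\in J\times J'$ outside a set of measure $C\ep\tau\tau'$,
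\begin{gather}
\|B^{-1}A\|\lesssim(\ep\tau)^{-1},\qquad\|B^{-1}\|\lesssim e^{Cn}(\ep\tau)^{-1},\label{jac1}\\
(\tau\tau')^{d/4}|\det B|^{-1/2}\lesssim\ep^{-d/2}\min\big\{(\tau\tau')^{1/4},\|d\Phi_{t-s}\|^{-1/2}\big\}.\label{jac2}
\end{gather}
\end{lem}

\begin{proof}
Use a parallel frame and covariant momentum variations. This changes $A$ by a term $B\cdot O(1)$, and otherwise only by bounded invertible factors. The linearized flow then splits. In the tangential direction, $A=1$ and $B=\sigma(\sigma-1)|\xi|_g^{\sigma-2}(t-s)$. In the normal directions it is the propagator $M=\left(\begin{smallmatrix}A_0&B_0\\C_0&D_0\end{smallmatrix}\right)$ of $\ddot Y+\mathcal RY=0$, with $\mathcal R$ symmetric and bounded. We have
\[
\partial_tB_0=D_0,\quad\partial_sB_0=-A_0,\quad\partial_sD_0=-C_0,\quad D_0B_0^{-1}A_0-C_0=B_0^{-T}.
\]

The symmetric matrix $Q=D_0B_0^{-1}$ solves $\partial_tQ=-Q^2-\mathcal R$. If $\|Q\|>(\ep\tau')^{-1}$, it blows up within time $2\ep\tau'$, forwards or backwards, at a zero of $\det B_0$. By Sturm comparison there are $O(1)$ such zeros near $J'$. The same argument applies to $B_0^{-1}A_0$ as a function of $s$. So outside a set of measure $C\ep\tau\tau'$,
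\[
\|B_0^{-1}A_0\|\le(\ep\tau)^{-1}\ \text{ at }(s,t),\qquad\|Q\|\le(\ep\tau')^{-1}\ \text{ at }(s,t)\text{ and }(s+c\ep\tau,t).
\]
This gives \eqref{jac1}, since $B_0^{-1}=B_0^{-1}A_0D_0^T-C_0^T$.

On $[s,s+c\ep\tau]$ the Riccati equation gives $\|B_0^{-1}A_0\|\le2(\ep\tau)^{-1}$, so $\|B_0^{-1}\|$ is constant there up to a bounded factor. Integrate the trace of $\partial_sQ=B_0^{-T}B_0^{-1}$ over this interval. We obtain $\|B_0^{-1}\|\lesssim b^{-1}$, where $b=\ep(\tau\tau')^{1/2}$. The identity for $C_0$ now gives $\|M\|\lesssim b^{-2}\|B_0\|$. Hence $|\det B_0|\gtrsim b^{d-2}\max\{b,b^2\|M\|\}$. Since $|\det B|\sim n|\det B_0|$ and $\|d\Phi_{t-s}\|\lesssim n\|M\|$, \eqref{jac2} follows.
\end{proof}

\subsection{Local smoothing on a ball of logarithmic radius}

\begin{lem}\label{lem:smooth}
Assume {\rm(R)} and put $L=\log(1/h)$. Then $\int_\R\|\scal{x/L}^{-1}V(t)u\|_2^2\,dt\lesssim L\|u\|_2^2$.
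\end{lem}

\begin{proof}
The spectrum of $P$ is absolutely continuous. By Plancherel's theorem in $t$ and a change of spectral variable, we may replace $V(t)u$ by $v=e^{-ithP}f(h\Lambda_g)u$. For fixed $R$, Kato's smoothing theorem, (R) and ellipticity give
\[
\int_\R\|1_{|x|\le R}\,h\nabla v\|_2^2\,dt\lesssim L\|u\|_2^2.
\]
Let $a$ be radial with $a'(r)=\int_0^r\scal s^{-1-\rho}ds$. Let $\mathcal M$ be the semiclassical Weyl quantization of $(\nabla a)(x/L)\cdot\xi$, and put $\omega^2=L^{-1}\scal{x/L}^{-1-\rho}$. The Poisson bracket of $|\xi|_g^2$ with this symbol is at least
\[
\big(2\omega^2-C\scal x^{-\rho}L^{-1}\scal{x/L}^{-1}\big)|\xi|^2.
\]
For $R$ large and $|x|,L\ge R$, the negative term is at most $\omega^2|\xi|^2$. Therefore
\[
\tfrac d{dt}\scal{\mathcal Mv,v}\ge\|\omega h\nabla v\|_2^2-CL^{-1}\|1_{|x|\le R}\,h\nabla v\|_2^2-Ch^2\|\omega v\|_2^2.
\]
The weight $\omega$ is temperate uniformly in $L$, so the spectral localization gives $\|\omega v\|_2\lesssim\|\omega h\nabla v\|_2$. Also $|\scal{\mathcal Mv,v}|\lesssim\|u\|_2^2$. Integrating in $t$ gives $\int\|\omega v\|_2^2\,dt\lesssim\|u\|_2^2$, and $\scal{x/L}^{-2}\le L\omega^2$.
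\end{proof}

\section{Reduction of the problem}

Fix $\chi\in C_0^\infty(\R^d,[0,1])$ and put $r=2(d+2)/d$, so that $(r,r)$ is sharp. By \eqref{local}, the operator
\[
T:L^2\to L^r([0,t_0]\times\R^d),\qquad Tu=h^{1/r}\chi V(t)u,
\]
is uniformly bounded. The main step of the paper is the following.

\begin{prop}\label{prop:block}
Assume {\rm(E)}. There is $c>0$ such that $\|TU(t)T^*\|_{L^{r'}\to L^r}\lesssim e^{-c|t|}$ for $|t|\le c\log(1/h)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Let $K_{jk}$ be the operator with kernel $\chi V(t)V(s)^*\chi$, with $t$ and $s$ restricted to the $j$th and $k$th intervals of length $t_0$. By \eqref{local} it maps $L^{p'}L^{q'}$ to $L^pL^q$ with norm $O(h^{-2/p})$, for every sharp pair. A sharp pair with $2<p<\infty$ lies between $(r,r)$ and another sharp pair. Interpolating with Proposition \ref{prop:block} improves the norm to $O(h^{-2/p}e^{-c'|j-k|})$. By Young's inequality and the $TT^*$ argument,
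\begin{equation}\label{logtime}
\|\chi V(t)u\|_{L^p([-L,L],L^q)}\lesssim h^{-1/p}\|u\|_2,\qquad L=\log(1/h),
\end{equation}
after splitting $[-L,L]$ into finitely many pieces. The case $p=\infty$ is trivial. Rescaling time gives the theorem.
\end{proof}

We use two results of Dinh \cite[Theorems 1.2 and 1.3]{D}. Let $f_0\in C_0^\infty(\R)$ equal $1$ on $[-1,1]$, and let $(p,q)$ be admissible.
\begin{itemize}
\item[(a)] If $d\ge2$ and the cutoff resolvent is polynomially bounded, then \eqref{str} holds with $1_{|x|>R}(1-f_0)(P)u$ on the left, for $R$ large.
\item[(b)] If $d\ge3$, then \eqref{str} holds with $f_0(P)u$ on the left.
\end{itemize}

Statement (b) also holds for $d=2$, by combining its proof with the work of Bouclet and Burq \cite{BB}. As noted in \cite{D}, the dimension enters that proof only through the bounds
\[
\|\scal{\ep x}^{-k}(\ep^{-2}P-1\pm i0)^{-k}\scal{\ep x}^{-k}\|_{L^2\to L^2}\le C_k,\qquad0<\ep\lesssim1,
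\]
of \cite[Proposition 2.10]{D}. For $\ep$ bounded below, these are the usual limiting absorption principle. For small $\ep$ and all $d\ge2$, they are proved in \cite[Theorem 2.4 and Proposition 3.1]{BB} with $(A_\ep\pm i)^{-k}$ in place of the weights. Here $A_\ep$ is the generator of dilations, cut off to $|x|\gtrsim1/\ep$. Insert a cutoff $\phi(\ep^{-2}P)$ on both sides, with $\phi\in C_0^\infty$ equal to $1$ near $1$; the complementary part is bounded by the spectral theorem. The operator $(A_\ep\pm i)^k\phi(\ep^{-2}P)\scal{\ep x}^{-k}$ is uniformly bounded by \cite[Proposition 2.7]{D}, which has no restriction on $d$. This gives the required bounds.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(p,q)$ be sharp with $p>2$. Write $V(t)$ as a superposition of the operators $\cos(s\Lambda_g)$. Finite propagation speed shows that $\chi V(t)1_{|x|\ge CL}\scal x$ is $O(h^\infty)$ from $L^2$ to $L^q$ for $|t|\le L$. So the right side of \eqref{logtime} may be replaced by $h^{-1/p}\|\scal{x/L}^{-1}u\|_2$.

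Define $\widetilde V$ like $V$, with a cutoff equal to $1$ on $\supp f$. Let $I_k=[kL,(k+1)L]$. For $t'\in I_k$ we have $V(t)u=V(t-t')\widetilde V(t')u$. Averaging over $t'$ gives
\[
\|\chi V(t)u\|^2_{L^p(I_k,L^q)}\lesssim h^{-2/p}L^{-1}\int_{I_k}\|\scal{x/L}^{-1}\widetilde V(t')u\|_2^2\,dt'.
\]
Sum over $k$, using $p\ge2$ and Lemma \ref{lem:smooth}. Together with (a), this gives $\|V(t)u\|_{L^p(\R,L^q)}\lesssim h^{-1/p}\|u\|_2$.

Bernstein's inequality and a rescaling of time now give \eqref{str} for data at frequency $1/h$, for all admissible pairs with $p>2$. The heat kernel of $P$ has Gaussian upper bounds, so the Littlewood--Paley inequality for $P$ holds in $L^q$ \cite{DOS}. We use it to sum the high frequencies. The remaining frequencies are covered by (b).
\end{proof}

\section{A refined Strichartz estimate}

In this section and the next,
\[
\ve=\frac1{100d},\qquad\nu=\frac14-\frac\ve2,\qquad\ell_\tau=\tau(h/\tau)^\nu.
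\]
We write $[F]_\theta$ for the supremum of $\|F\|_{L^{4/3}(\mathcal B)}$ over balls $\mathcal B$ of radius $\theta$. We use the same notation for sequences indexed by points.

\subsection{Additive quadruples}

\begin{lem}\label{lem:add}
There are $\ep_*,\delta>0$ with the following property. Let $\phi(\xi)=|\xi|_{g(x)}^\sigma$ for some $x$. Let $\xi_Q$ be $c\varrho$-separated points in a ball of radius $\ep_*$ meeting $\{|\xi|_{g(x)}\in I\}$, and put $\zeta_Q=(\phi(\xi_Q),\xi_Q)$. Then for $a_Q\ge0$,
\[
\sum_{|\zeta_{Q_1}+\zeta_{Q_2}-\zeta_{Q_3}-\zeta_{Q_4}|\le C\varrho}a_{Q_1}a_{Q_2}a_{Q_3}a_{Q_4}\lesssim\|a\|_{\ell^{4/3}}^{4-\delta}\,[a]_{\varrho^{1/3}}^\delta.
\]
\end{lem}

\begin{proof}
We may assume $\varrho\le\ep_*$. Round the $\zeta_Q$ to $\varrho\Z^{d+1}$ and regard $a$ as a function on this lattice. The sum is $\lesssim\|a*a\|_{\ell^2}^2=\|\hat a\|_4^4$.

First let $a=1_{\mathcal A}$, and write $\|a*a\|_{\ell^2}^2=\eta|\mathcal A|^3$. Call a vector \emph{long} if its $\xi$-component has length more than $C_0\varrho^{1/3}$. Let $m$ be the largest number of points of $\mathcal A$ over a $\xi$-ball of that radius. We claim that $m\gtrsim\eta^C|\mathcal A|$.

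The Balog--Szemer\'edi--Gowers theorem \cite{TV} gives $\mathcal A_0\subset\mathcal A$ with $|\mathcal A_0|\gtrsim\eta^C|\mathcal A|$ and $|\mathcal A_0-\mathcal A_0|\lesssim\eta^{-C}|\mathcal A|$. Suppose $\mathcal A_{j-1}\subset\mathcal A_0$ and $|\mathcal A_{j-1}|\ge2m$. At least half of the pairs in $\mathcal A_{j-1}$ have a long difference. So for some long $v_j$, the set $\mathcal A_j=\mathcal A_{j-1}\cap(\mathcal A_{j-1}-v_j)$ has at least $|\mathcal A_{j-1}|^2/(2|\mathcal A_0-\mathcal A_0|)$ points. Fix $k$ large in terms of $\ep_*$. If the claim fails we can take $k$ such steps, and then $\mathcal A$ contains a cube $\zeta+\{0,1\}v_1+\dots+\{0,1\}v_k$.

Three of the steps have $\xi$-components $e_1,e_2,e_3$ whose directions are within $\ep_*$ of one unit vector $e$. The second and third differences of $\phi$ along these steps are $O(\varrho)$. Writing the differences as integrals of derivatives, we get, at the center of the ball,
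\[
|e_1||e_2||e_3|\,\big(|\partial_e^2\phi|+|\partial_e^3\phi|-C\ep_*\big)\lesssim\varrho.
\]
For $|\xi|^\sigma$ with $|\xi|=|e|=1$ and $b=\xi\cdot e$, these two derivatives are
\[
\sigma\big(1+(\sigma-2)b^2\big)\qquad\text{and}\qquad\sigma(\sigma-2)\,b\,\big(3+(\sigma-4)b^2\big).
\]
They have no common zero, since $\sigma\ne1$. For $\ep_*$ small and $C_0$ large we have a contradiction. This proves the claim, and hence the lemma for indicator functions.

In general, let $\|a\|_{\ell^{4/3}}=1$. Split $a$ into the level sets $\mathcal A^{(k)}=\{2^k\le a<2^{k+1}\}$ and put $b_k=2^k|\mathcal A^{(k)}|^{3/4}$. By the Lorentz form $\|\hat a\|_4\lesssim\|a\|_{\ell^{4/3,4}}$ of the Hausdorff--Young inequality, the levels with $b_k\le\ep$ together contribute $O(\ep^{2/3})$ to $\|\hat a\|_4$. There are at most $\ep^{-4/3}$ other levels. By the first case, each contributes $O(([a]_{\varrho^{1/3}}/\ep)^{\delta})$. Optimize in $\ep$.
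\end{proof}

\subsection{A refined dispersive estimate}

\begin{lem}\label{lem:HY}
There is $\delta>0$ such that for $h\le\tau\le t_0$ and $0<\mu<1$,
\[
\Big(\frac1\tau\int_{\mu\tau\le|t|\le\tau}\|V(t)V(0)^*F\|_4^4\,dt\Big)^{1/4}\lesssim\mu^{-C}(h\tau)^{-d/4}\|F\|_{4/3}^{1-\delta}\,[F]_{\ell_\tau}^\delta.
\]
\end{lem}

\begin{proof}
Since $\ell_\tau$ increases with $\tau$, it suffices to treat the two ranges $\tau/2\le|t|\le\tau$ and $|t|\le\tau=h$. Split $F$ into cubes of side $\tau$. The outputs of the main term of \eqref{kernel} have bounded overlap, and the error kernel decays rapidly between cubes. So for $\delta\le2/3$ the estimates for single cubes can be summed. Rescale one cube to unit size and put $\hbar=h/\tau$. On that cube $\hbar^N\|F\|_{4/3}\lesssim[F]_{\hbar^\nu}$, which disposes of the error kernel and of the case $\hbar\sim1$.

After a finite partition of unity, we are left with
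\[
\mathcal TF(z)=\int e^{iS(z,y)/\hbar}a(z,y)F(y)\,dy,\qquad z=(t,x),
\]
where $y\mapsto\nabla_xS(z,y)$ is bi-Lipschitz with small image. H\"ormander's $L^2$ bound and interpolation give $\|\mathcal TF\|_{L^4}\lesssim\hbar^{d/4}\|F\|_{4/3}$. We must prove, for $\theta=\hbar^\nu$,
\begin{equation}\label{goal}
\|\mathcal TF\|_{L^4}\lesssim\hbar^{d/4}\|F\|_{4/3}^{1-\delta}[F]_\theta^\delta.
\end{equation}

\emph{One step.} Let $F$ be supported in a cube of side $\theta\in[\hbar^{1/4},1]$. Put $\varrho=\hbar^{(1-\ve)/2}\theta$ and $l=\varrho/\theta^2$. Split the cube into cubes $Q$ of side $\varrho$ with centers $y_Q$, and let $u_Q=\mathcal T(1_QF)$. Take a smooth partition $\sum_j\chi_j^4=1$ subordinate to balls of radius $l$ about points $z_j$. Expanding $\int\chi_j^4|\sum u_Q|^4dz$ produces the phases
\[
\Psi(z)=S(z,y_1)+S(z,y_2)-S(z,y_3)-S(z,y_4).
\]
Taylor's formula in $y$ gives
\[
|\partial_z^\alpha\Psi|\lesssim|y_1+y_2-y_3-y_4|+\theta^2\lesssim|\nabla\Psi(z_j)|+\theta^2.
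\]
We have $l\theta^2=\varrho$ and $l\varrho=\hbar^{1-\ve}$. So integration by parts shows that the integral over $z$ is $O(\hbar^\infty)$ unless $|\nabla\Psi(z_j)|\lesssim\varrho$.

By the eikonal equation, Lemma \ref{lem:add} applies to the points $\nabla_xS(z_j,y_Q)$ with the weights $a_Q^j=\|\chi_ju_Q\|_{L^4}$. Let $\mathcal B$ run over a grid of cubes of side $\varrho^{1/3}$ in the $y$ variable. Up to negligible errors,
\[
\|\mathcal TF\|_{L^4}^4\lesssim\sum_j\|a^j\|_{\ell^{4/3}}^{4-\delta}\Big(\sum_{\mathcal B}\|a^j\|_{\ell^{4/3}(\mathcal B)}^4\Big)^{\delta/4}.
\]
For any set $\mathcal B$, Minkowski's inequality gives
\[
\sum_j\|a^j\|^4_{\ell^{4/3}(\mathcal B)}\le\Big(\sum_{y_Q\in\mathcal B}\|u_Q\|_{L^4}^{4/3}\Big)^3\lesssim\hbar^d\Big(\sum_{y_Q\in\mathcal B}\|1_QF\|_{4/3}^{4/3}\Big)^3.
\]
H\"older's inequality in $j$ now yields \eqref{goal} for this $F$, with $\varrho^{1/3}$ in place of $\theta$ and a smaller $\delta$.

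\emph{Iteration.} Suppose \eqref{goal} holds for all $F$ at some scale $\theta\ge\hbar^{1/4}$. It does so at $\theta=1$. Let $\|F\|_{4/3}=1$. The $\theta$-cubes on which $F$ has norm at most $\ep$ together contribute $O(\hbar^{d/4}\ep^\delta)$. There are at most $\ep^{-4/3}$ other cubes, and we apply the previous step to each. Optimizing in $\ep$ gives \eqref{goal} for all $F$ at the scale $(\hbar^{(1-\ve)/2}\theta)^{1/3}$. The exponents of $\hbar$ in these scales increase to $(1-\ve)/4>\nu$, so finitely many steps suffice.
\end{proof}

\subsection{Concentrated sources}
A \emph{source} of scale $\tau\in[h,t_0]$ is a measurable function $F$ on $J\times\supp\chi$, where $J$ is an interval of length $\tau$, such that
\[
\|F(s)\|_2\le1,\qquad\|F(s)\|_1\le(h\tau)^{d/4}\qquad(s\in J).
\]
It is \emph{concentrated} if each $F(s)$ is supported in a ball of radius $\ell_\tau$, whose center may depend on $s$. Put $w_F=\E_sV(s)^*F(s)$, so that $\|w_F\|_2\le1$.

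\begin{prop}\label{prop:refined}
There is $\delta>0$ such that $\|Tu\|_{L^r}\lesssim\|u\|_2^{1-\delta}\sup_F|\scal{u,w_F}|^\delta$. The supremum is over concentrated sources with $J\subset[0,t_0]$.
\end{prop}

\begin{proof}
Let $\|u\|_2=1$, $\eta=\|Tu\|_{L^r}$, $v(t)=\chi V(t)u$ and $b(t)=(h^{1/r}\|v(t)\|_r)^{r-1}1_{[0,t_0]}(t)$.

\emph{The time scale.} Duality and \eqref{local} give $\eta^{2r}\lesssim\iint|t-s|^{-2/r}b(t)b(s)\,ds\,dt$. Let $m=\sup_J|J|^{-1/r}\int_Jb$, and let $Mb$ be the maximal function of $b$. As in Hedberg's inequality,
\[
\int|t-s|^{-2/r}b(s)\,ds\lesssim\inf_{l>0}\big(l^{1-2/r}Mb(t)+l^{-1/r}m\big)\lesssim m^{2-r'}Mb(t)^{r'-1}.
\]
Since $\|b\|_{r'}^{r'}=\eta^r$, we obtain $m\gtrsim\eta^C$. Since $b\lesssim h^{-1/r'}$, an interval that nearly attains $m$ has length $\gtrsim\eta^Ch$. Enlarging it if necessary, we find $J\subset[0,t_0]$ of length $\tau\ge h$ with
\[
\E_{s\in J}\big((h\tau)^{1/r}\|v(s)\|_r\big)^{r-1}\gtrsim\eta^C.
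\]

\emph{The height.} Let $F_0$ be the restriction of $v$ to the set where $|v|>\ep(h\tau)^{-d/4}$. Then $(h\tau)^{1/r}\|v(s)-F_0(s)\|_r\le\ep^{1-2/r}$. So for a suitable $\ep\sim\eta^C$, the last lower bound holds for $F_0$ too. Take a sharp pair $(p_1,q_1)$ with $2<p_1<r$, and put $\alpha=p_1/r$. Then
\[
(h\tau)^{1/r}\|F_0(s)\|_r\le\|F_0(s)\|_2^{1-\alpha}\big((h\tau)^{1/p_1}\|v(s)\|_{q_1}\big)^\alpha,
\]
and $\E_s((h\tau)^{1/p_1}\|v(s)\|_{q_1})^{p_1}\lesssim1$ by \eqref{local}. H\"older's inequality in $s$ gives $\E_s\|F_0(s)\|_2^2\gtrsim\eta^C$. Thus $F=\ep\chi F_0$ is a source, and $\scal{u,w_F}=\ep\,\E_s\|F_0(s)\|_2^2\gtrsim\eta^C$.

\emph{Concentration.} We have $\|F(s)\|_{4/3}\le(h\tau)^{d/8}$. Tile $\R^d$ by cubes of diameter $\ell_\tau$. Let $F'(s)$ be the restriction of $F(s)$ to those cubes on which its $L^{4/3}$ norm is at most $\ep'(h\tau)^{d/8}$. Separating the times with $|t-s|\le\mu\tau$ and applying Lemma \ref{lem:HY}, we get
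\[
\|w_{F'}\|_2^2=\E_s\E_t\scal{V(t)V(s)^*F'(s),F'(t)}\lesssim\mu+\mu^{-C}\ep'^\delta.
\]
Choose $\mu$ and then $\ep'$ to be small multiples of large powers of $\eta$. Then $|\scal{u,w_{F-F'}}|\gtrsim\eta^C$. Since $F-F'$ is a sum of at most $\ep'^{-4/3}$ concentrated sources, the result follows.
\end{proof}

\section{Strichartz estimates inside compact sets}

\begin{prop}\label{prop:pair}
Assume {\rm(E)}. There is $c>0$ such that $|\scal{w_F,w_G}|\lesssim e^{-cn}$ whenever $F,G$ are concentrated sources on intervals $J,J'$ at distance $n\in[1,c\log(1/h)]$.
\end{prop}

This implies Proposition \ref{prop:block}, which is trivial for bounded $t$. Indeed, apply Proposition \ref{prop:refined} twice and use duality:
\[
\|TU(t)T^*\|\lesssim\sup_F\|TU(-t)w_F\|_{L^r}^\delta\lesssim\sup_{F,G}|\scal{U(-t)w_F,w_G}|^{\delta^2}.
\]
Here $U(-t)w_F$ comes from a concentrated source on $J+t$.

We now prove Proposition \ref{prop:pair}. By symmetry and translation, we may assume that the scales satisfy $\tau'\le\tau$ and that $0\in J$. Let $y(s)$ and $x(t)$ be the centers of the balls supporting $F(s)$ and $G(t)$. The constant $c$ is chosen last, so that the factors $e^{Cn}$ below are as small a power of $1/h$ as we need.

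\subsection{Short concentration: $\tau\le h^{1/5+\ve}$}
In this case $\ell_{\tau'}\le\ell_\tau\le h^{2/5}$. Put $K=\tau'/h$ and
\[
\varrho=h^{2/5}\ \text{ if }K\le h^{-1/(2d)},\qquad\varrho=h^{\ve/2}K^{-1/2}\ \text{ otherwise}.
\]
In both cases $\varrho\ge h^{2/5}$. Fix $s$ and $t$. Let $\Sigma\subset I$ be the set of values of $|\xi|_g$ on orbits that go from the ball $B(y(s),2\varrho)$ to the ball $B(x(t),2\varrho)$ in time $t-s$.

We show that $\Sigma$ is small, using Yomdin's quantitative Sard theorem \cite{Y}. It states that if $\|b\|_{C^k}\le R$ on a fixed ball of $\R^d$ and $0<\eta\le R$, then $\{b(\xi):|\nabla b(\xi)|\le\eta\}$ is covered by $C_k(R/\eta)^{d/k}$ intervals of length $\eta$. Write $(X,\Xi)(\xi)=\Phi_{t-s}(y(s),\xi)$. The action along this orbit is $(\sigma-1)(t-s)|\xi|_g^\sigma$, and its differential in $\xi$ is $\Xi\cdot dX$. Therefore
\[
b(\xi)=(\sigma-1)(t-s)|\xi|_g^\sigma-\Xi\cdot(X-x(t))\qquad\text{satisfies}\qquad db=-(X-x(t))\cdot d\Xi.
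\]
If $\xi$ is the initial momentum of an orbit counted in $\Sigma$, then $|X-x(t)|$ and $|\nabla b|$ are both $O(e^{Cn}\varrho)$. Take $k$ large and use $\sigma\ne1$. It follows that the $2\varrho$-neighborhood of $\Sigma$ has measure $O(h^{-\ve/4}\varrho)$.

Let $\beta_{s,t}$ be supported in this neighborhood, equal to $1$ within $\varrho$ of $\Sigma$, and satisfy $|\beta_{s,t}^{(j)}|\lesssim\varrho^{-j}$. The operator $\beta_{s,t}(h\Lambda_g)$ and spatial cutoffs at scale $\varrho$ belong to the calculus $S_{2/5}$. Egorov's theorem holds for such operators up to time $c\log(1/h)$ \cite{DG,Zw}. So we may insert $\beta_{s,t}(h\Lambda_g)$ in $\scal{V(t)V(s)^*F(s),G(t)}$ with error $O(h^\infty)$. Hence
\[
|\scal{w_F,w_G}|\le\E_s\big\|\E_t\,\beta_{s,t}(h\Lambda_g)V(t)^*G(t)\big\|_2+O(h^\infty).
\]
The square of the inner norm is at most
\[
\E_t\E_{t'}\min\big\{1,(h\tau')^{d/2}\|U(t-t')(f^2\beta_{s,t}\beta_{s,t'})(h\Lambda_g)\|_{L^1\to L^\infty}\big\}.
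\]
If $K\le h^{-1/(2d)}$, then \eqref{window} bounds this by $CK^{d/2}h^{-\ve/4}\varrho\lesssim h^{1/10}$.

Otherwise put $\mu=h^{\ve/(2d)}$. The pairs with $|t-t'|\le\mu\tau'$ contribute $O(\mu)$. For the other pairs, $\varrho|t-t'|/h\ge h^{\ve-1/(4d)}$, so the second term of \eqref{window} is negligible. The first term contributes
\[
K^{d/2}h^{-\ve/4}\varrho\,(\mu K)^{-(d-1)/2}=h^{\ve/(4d)}.
\]
In both cases $|\scal{w_F,w_G}|\lesssim h^{\ve/(8d)}\le e^{-cn}$.

\subsection{Long concentration: $\tau>h^{1/5+\ve}$}
Let $\ep=c_1e^{-c_1n}$, with $c_1$ small, and $\theta=\ell_\tau/\tau$. We use the packets $\phi_z$ of scale $\tau$. Put
\[
a(s,z)=|\scal{F(s),V(s)\phi_z}|,\qquad a'(t,z)=|\scal{V(t)\phi_z,G(t)}|.
\]
Then $\int a^2d\tilde z\le1$, $\int a'^2d\tilde z\le1$, and
\[
|\scal{w_F,w_G}|\le\int\E_s\E_t\,a(s,z)\,a'(t,z)\,d\tilde z.
\]
With error $O(h^\infty)$ we restrict $z$ to a compact subset of $\{|\xi|_g\in I\}$. By Lemma \ref{lem:packet}, we may also assume that $X_t(z)$ lies within distance $1$ of $\supp\chi$, and that $s$ belongs to
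\[
S_z=\{s\in J:|X_s(z)-y(s)|\le2\ell_\tau\}.
\]

\emph{Few orbits matter.} Let $\Omega$ be the set of $z$ with $|S_z|>\ep\tau$. The map $\xi\mapsto\nabla_\xi\mathsf p$ is bi-Lipschitz on $\{|\xi|_g\in I\}$. So if $s,s'\in S_z\cap S_{z'}$, then $|z-z'|\lesssim\ell_\tau/|s-s'|$. Thus $|z-z'|\ge\theta\ep^{-3}$ implies $|S_z\cap S_{z'}|\lesssim\ep^3\tau$. If $\Omega$ contains $N$ points separated in this way, inclusion--exclusion gives $1\ge N\ep-CN^2\ep^3$. This is impossible for $N=\lceil2/\ep\rceil$. Hence $\Omega$ is covered by $O(1/\ep)$ balls of radius $\theta\ep^{-3}$.

Call $(s,t,z)$ \emph{good} if $z\in\Omega$ and \eqref{jac1} and \eqref{jac2} hold. For each $z$, the remaining pairs $(s,t)$ with $s\in S_z$ form a proportion $O(\ep)$ of $J\times J'$, by Lemma \ref{lem:jacobi}. By the Cauchy--Schwarz inequality they contribute at most
\[
C\ep^{1/2}\int(\E_sa^2)^{1/2}(\E_ta'^2)^{1/2}\,d\tilde z\lesssim\ep^{1/2}.
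\]

\emph{The good part.} Fix $(s,t)$. Change variables to $(y',\eta)=\Phi_s(z)$, which preserves volume, and write $X=X_{t-s}(y',\eta)$ and $w=(h/\tau)^{1/2}$. Since $|s|\le\tau$, the matrix $d\Phi_s$ and its inverse stay bounded after conjugation by $\operatorname{diag}(\tau^{1/2},\tau^{-1/2})$. So in Lemma \ref{lem:packet} we have $\Gamma^2\sim\tau\,\mathrm{Id}$ at time $s$, and $\Gamma^2\sim\tau AA^T+\tau^{-1}BB^T$ at time $t$. By \eqref{jac1}, the latter matrix lies between $\tau^{-1}BB^T$ and $C\ep^{-2}\tau^{-1}BB^T$. Up to terms negligible in $L^2$,
\begin{align*}
|V(s)\phi_z(y)|&\lesssim(h\tau)^{-d/4}\scal{(h\tau)^{-1/2}(y-y')}^{-N},\\
|V(t)\phi_z(x)|&\lesssim w^{-d/2}|\det B|^{-1/2}\scal{\ep w^{-1}B^{-1}(x-X)}^{-N}.
\end{align*}
For fixed $y'$, tile $\eta$-space by cubes of side $c\ep\tau e^{-Cn}$. Suppose a cube contains a good point $\eta_0$. By \eqref{jac1}, $\|B(\eta_0)^{-1}B(\eta)-\mathrm{Id}\|\le1/2$ on that cube. So $\eta\mapsto B(\eta_0)^{-1}X$ is bi-Lipschitz there, and the last bracket has integral $O((w/\ep)^d)$ over the cube. The number of such cubes is
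\[
\mathcal N\lesssim\ep^{-1}\big(1+\ep^{-4}e^{Cn}\theta/\tau\big)^d.
\]
Integrating also in $y'$, and using $(h\tau)^{d/4}w^{d/2}=h^{d/2}$, we get for all $x,y$
\[
\int_{\rm good}|V(s)\phi_z(y)|\,|V(t)\phi_z(x)|\,d\tilde z\lesssim\mathcal N\ep^{-d}h^{-d/2}\sup_{\rm good}|\det B|^{-1/2}.
\]
Multiply by $\|F(s)\|_1\|G(t)\|_1\le h^{d/2}(\tau\tau')^{d/4}$ and apply \eqref{jac2} and (E). For a constant $c_2>0$ independent of $c_1$, we obtain
\[
|\scal{w_F,w_G}|\lesssim\ep^{1/2}+\mathcal N\ep^{-C}\min\{\tau^{1/4},e^{-c_2n}\}+O(h^\infty).
\]

If $\tau\ge h^{1/6}$, then $\theta/\tau\le h^{1/30}$. So $\mathcal N\lesssim1/\ep$, and we use the factor $e^{-c_2n}$. If $h^{1/5+\ve}<\tau<h^{1/6}$, then $\theta/\tau\le h^{-2\ve}$. So $\mathcal N\lesssim e^{Cn}h^{-1/50}$, while $\tau^{1/4}\le h^{1/24}$. In both cases the bound is $O(e^{-cn})$ once $c_1$, and then $c$, are small. This proves Proposition \ref{prop:pair}, and with it Theorems \ref{thm:log} and \ref{thm:main}. \qed

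\section{Failure of the endpoint estimate}

We prove Theorem \ref{thm:end}. The metric has a hyperbolic closed geodesic that images one of its points exactly onto itself.

\subsection{The metric}
For small $\Theta\in C_0^\infty((0,1))$, the classical Abel inversion formula
\[
\log\mathsf n=\frac1\pi\int_\varrho^\infty\frac{\Theta(b)\,db}{\sqrt{b^2-\varrho^2}},\qquad\varrho=|x|\,\mathsf n,
\]
defines a smooth radial metric $\mathsf n^2dx^2$, which we call a lens. It is Euclidean for $|x|\ge1$. It is non-trapping, because $\varrho$ increases with $|x|$. It turns a ray with impact parameter $b$ toward the center by the angle $\Theta(b)$.

Fix a smooth family $\Theta_k\in C_0^\infty((0,1))$, $1\le k\le3$, such that $0\le\Theta_k\le5/4$, $\Theta_k(1/2)=1$, $\Theta_k'(1/2)=k$, and $1$ is a regular value of $\Theta_k$. Fix a large even $m$ and put $\alpha=2\pi/m$. Place lenses with $\Theta=\alpha\Theta_{k_j}$ at the vertices of a regular planar $m$-gon of side $D\gg1$.

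\emph{The trapped set.} We use the usual argument for widely separated scatterers; compare \cite{KK}. The turning angles between chords of the polygon are multiples of $\alpha/2$ and are at least $\alpha$. So a trapped geodesic runs around the polygon and is turned by $\alpha+O(1/D)$ at each lens. Its impact parameters are close to the finite sets $\Theta_{k_j}^{-1}(1)$. There the derivative of the outgoing direction with respect to the impact vector has singular values $|\Theta'(b)|$ and $\sin\alpha/b$, which are bounded below.

Consequently, a passage through a lens followed by a free flight preserves a cone $|\dot Y|\le c|Y|$ of Jacobi data and expands it by at least $cD$. The same is true in reverse time. So the trapped set is hyperbolic, and it is coded by an alphabet whose size does not depend on $D$. The unstable Jacobian per passage is at least $(cD)^{d-1}$. Hence $\mathcal P(1/2)<0$ for large $D$, uniformly in the $k_j$. These properties persist under $C^2$-small perturbations of the metric in a fixed compact set. They imply (E), and they imply (R) by \cite{NZ1}.

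\emph{A closed geodesic.} Move each side of the polygon outward by $1/2$. We get a polygon $\Pi$ of side $D'=D+\tan(\alpha/2)$, and a closed geodesic $\gamma$ that follows $\Pi$ outside the lenses. Let $\ell$ be its length. Normal Jacobi fields are affine along each side, and they obey the following rules.
\begin{itemize}
\item Components orthogonal to the plane are generated by rotations about the center of the lens. So they are continuous at a vertex of $\Pi$, where the slope jumps by $-2\sin\alpha$ times the value.
\item The component in the plane takes the same value $\delta b$ at the feet of the two perpendiculars from the center of lens $j$ to the adjacent sides. Its slope jumps by $-\alpha k_j\,\delta b$.
\end{itemize}
The first rule has the solution with values $(-\mu)^j$ at the vertices, where $\mu>1$ and $\mu+\mu^{-1}=2D'\sin\alpha-2$. It vanishes at a point $y_0$ of the side joining lens $0$ to lens $1$. The distance $l$ from $y_0$ to the foot at lens $0$ tends to $\frac12\cot\alpha$ as $D\to\infty$. In particular $y_0$ lies in the flat region.

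For the second rule, prescribe the values $Z_j=(-\mu)^j$ at the feet, multiplied by $\mu l/(D-l)$ when $m$ divides $j$. This field also vanishes at $y_0$. It obeys the rule if we choose
\[
k_j=\frac{2Z_j-Z_{j+1}-Z_{j-1}}{\alpha DZ_j}.
\]
Since $\mu l/(D-l)\to\cos\alpha$, these numbers are close to $2$, so the choice is allowed. Thus every normal Jacobi field vanishing at $y_0$ is multiplied by $\mu^m$ after one turn.

\emph{Exact focusing.} Take a flat segment of $\gamma$ between lens $0$ and $y_0$, with coordinates $(x_1,x')$ in which it lies on $x'=0$. Near it, let $S_0$ be the length along geodesics that start at $y_0$ and go once around. By the preceding paragraph, $S_1=\ell-|x-y_0|$ satisfies $S_1-S_0=O(|x'|^3)$. Put $S=S_0+\chi_1(x_1)(S_1-S_0)$, where $\chi_1$ goes from $0$ to $1$ along the segment. Then $|\nabla S|^2=1+O(|x'|^3)$.

Along the segment, replace the metric by $(1+\chi_2(x'/\ep)(|\nabla S|^2-1))\,dx^2$, where $\chi_2$ is a cutoff equal to $1$ near $0$. This perturbation is $O(\ep)$ in $C^2$ and does not change the linearized flow along $\gamma$. The gradient lines of $S$ near $\gamma$ are now geodesics.

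Choose coordinates with $y_0=0$ and $\dot\gamma=e_1$ there. The metric is flat near $0$. All geodesics leaving $0$ in directions near $e_1$ return to $0$ at time $\ell$, and the return map on directions has derivative $\mu^m\,\mathrm{Id}$ at $e_1$.

\subsection{A Bessel inequality}
Let $d\ge3$ and suppose that \eqref{str} holds at $(2,2^\star)$. Take $f=1$ on an interval containing all the frequencies used below. Then $\|V(t)u\|_{L^2(\R,L^{2^\star})}\lesssim h^{-1/2}\|u\|_2$.

Let $\mathcal F_h$ be the unitary semiclassical Fourier transform. Fix $\kappa\ge0$, smooth, supported in the open unit ball and equal to $1$ near $0$. Define $\phi_{\vartheta,\lambda}$ by
\[
\mathcal F_h\phi_{\vartheta,\lambda}(\xi)=\vartheta^{-d/2}\kappa((\xi-\lambda e_1)/\vartheta).
\]
For $0\le t\le h\vartheta^{-2}$ this packet does not disperse, and its norm in $L^{2d/(d+2)}$ stays $O(h/\vartheta)$. Now $\scal{U(t)u,\phi}=\scal{U(t')u,U(t'-t)\phi}$. Average this identity over $t'\in[t,t+h\vartheta^{-2})$ and use H\"older's inequality. Whenever the intervals $[t_a,t_a+h\vartheta_a^{-2})$ are disjoint, we obtain
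\begin{equation}\label{bessel}
\sum_a|\scal{V(t_a)u,\phi_{\vartheta_a,\lambda_a}}|^2\lesssim\|u\|_2^2.
\end{equation}
Here $(\vartheta_a,\lambda_a)$ ranges over any fixed finite set, and $h$ is small depending on that set. The constant is independent of the set.

\subsection{Violation of the inequality}
Let $N$ be large and $n_k=10^k$ for $1\le k\le N$. Implicit constants in the lower bounds below do not depend on $N$. Choose $\vartheta>0$ very small in terms of $N$, and put $\vartheta_k=\mu^{mn_k}\vartheta$. Choose $\Delta\le\vartheta_1^3/\vartheta_N$, and let
\[
E_j=E_0+j\Delta,\qquad\lambda_j=E_j^{1/\sigma},\qquad0\le j\le J=\lceil C\vartheta_N/\Delta\rceil.
\]
Since $1/\sigma$ is not an integer, the $\lambda_j$ are analytic functions of $E_0$ with singularities at distinct points. So we can fix $E_0\in[1,2]$ for which they are linearly independent over $\mathbb Q$. For integers $0\le l<\vartheta_N/\vartheta_k$, let $\phi_{k,l}=\phi_{\vartheta_k,\lambda_0+(2l+1)\vartheta_k}$. For fixed $k$, these packets occupy disjoint bands of values of $|\xi|$.

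Define $v$ by $\mathcal F_hv=\beta(|\xi|)b(\xi/|\xi|)$. Here $\beta$ is a fixed cutoff equal to $1$ near all the bands, and $b\ge0$ is an $L^2$-normalized bump of width $\vartheta$ at $e_1$. This is a Lagrangian state on the fiber over $0$. By exact focusing, so is $v_n=e^{-in\ell\Lambda_g}v$ for $n\le n_N$. Up to a constant phase, its principal symbol is $\beta b_n$, where $b_n\ge0$ is the push-forward of the half-density $b$ under $n$ returns. In particular $b_{n_k}\gtrsim\vartheta_k^{-(d-1)/2}$ on a cap of radius $c\vartheta_k$ about $e_1$.

Let $\zeta\ge0$ be even and smooth, equal to $1$ near $0$ and supported in a small fixed interval. Put
\[
u=(Jh)^{-1/2}\sum_j\hat\zeta\big((H-E_j)/h\big)v.
\]
By finite propagation speed, the norm of each term can be computed in the flat metric, and it is $O(h^{1/2})$. The terms are orthogonal up to $O(h^\infty)$. So $\|u\|_2\lesssim1$.

Let $t_k=n_k\ell\,\sigma^{-1}E_0^{1/\sigma-1}$ and $|t-t_k|\le c$. Write $v=e^{in_k\ell\Lambda_g}v_{n_k}$. In $U(t)u$, the resulting function of $\Lambda_g$ applied to $v_{n_k}$ involves only small wave times, up to $O(h^\infty)$. So we may again compute in the flat metric. Substitute $|\xi|^\sigma=E_j+he$ and integrate in $e$. This produces the factor $2\pi h\,\zeta(t-n_k\ell\sigma^{-1}E_j^{1/\sigma-1})$, which equals $2\pi h$ because $n_N\vartheta_N$ is small. Thus
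\begin{equation}\label{sum}
|\scal{V(t)u,\phi_{k,l}}|=2\pi\Big(\frac hJ\Big)^{1/2}\Big|\sum_je^{i(n_k\ell\lambda_j-tE_j)/h}g_{k,l}(\lambda_j)+O_N(h)\Big|,
\end{equation}
where
\[
g_{k,l}(\lambda)=\sigma^{-1}\lambda^{d-\sigma}\int_{S^{d-1}}b_{n_k}(\omega)\,\mathcal F_h\phi_{k,l}(\lambda\omega)\,d\omega\ge0.
\]
The function $g_{k,l}$ is supported in the band $(k,l)$, and it is $\gtrsim\vartheta_k^{-1/2}$ on an interval of length $c\vartheta_k$. Hence $\sum_jg_{k,l}(\lambda_j)\gtrsim\vartheta_k^{1/2}/\Delta$.

We test $\phi_{k,l}$ at the times $t\in h(l\vartheta_k^{-2}+2\pi\Delta^{-1}\Z)$ with $|t-t_k|\le c$. By the choice of $\Delta$, the corresponding intervals in \eqref{bessel} are disjoint. At these times, $tE_j/h$ equals $l\vartheta_k^{-2}E_j$ modulo $2\pi$, up to a term independent of $j$.

It remains to align the phases in \eqref{sum}. For each $j$ there is $\theta_j\in\R$ such that $n_k\theta_j$ is within $\pi/9$ of $l\vartheta_k^{-2}E_j$ modulo $2\pi$ whenever $\lambda_j$ lies in the band $(k,l)$. Indeed, there is at most one condition for each $k$. We meet them in order, changing $\theta_j$ by at most $\pi10^{-k}$ at step $k$. By Kronecker's theorem, there are arbitrarily small $h$ for which every $\ell\lambda_j/h$ is within $\pi/(9n_N)$ of $\theta_j$ modulo $2\pi$. For such $h$, the nonzero terms of \eqref{sum} have arguments within $2\pi/9$ of a common value. Therefore
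\[
|\scal{V(t)u,\phi_{k,l}}|^2\gtrsim\frac{h\vartheta_k}{J\Delta^2}\gtrsim\frac{h\vartheta_k}{\vartheta_N\Delta}.
\]
For each $k$ there are $\gtrsim(\vartheta_N/\vartheta_k)(\Delta/h)$ pairs $(l,t)$. So each $k$ contributes $\gtrsim1$ to the left side of \eqref{bessel}, and the total is $\gtrsim N$. Since $N$ is arbitrary, this is a contradiction. Theorem \ref{thm:end} is proved. \qed

\end{document}
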